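\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\begin{document}

\title[The rarest and the most frequent pattern]{One injection for the
rarest and the most frequent pattern in 132-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B\'ona proved that among the 132-avoiding patterns of a given length, the
increasing one has the fewest copies in the 132-avoiding permutations of
length $n$, and the decreasing one has the most. We deduce both statements,
with their cases of equality, from a single injection that exchanges two
balanced strings in a word of brackets.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a permutation of length $n$, and let $q$ be a permutation of
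length $k$, called a {\em pattern}. A {\em copy} of $q$ in $p$ is a
subsequence of $p$ whose entries compare to each other as those of $q$ do.
If there is no such copy, then $p$ {\em avoids} $q$. For instance, 453612
avoids 132, and it has two copies of 213, namely 436 and 536.

Let $t_n(q)$ be the total number of copies of $q$ in all 132-avoiding
permutations of length $n$. In response to a question of Joshua Cooper,
B\'ona \cite{absence} proved that
\begin{equation} \label{main}
t_n(12\cdots k)\leq t_n(q)\leq t_n(k\cdots 21)
\end{equation}
for all $n$ and all 132-avoiding patterns $q$ of length $k$. (A pattern that
contains 132 has no copies, so it must be excluded from the lower bound.)
His proof splits each inequality into three cases, and uses recurrences,
coefficient estimates, and a log-convexity lemma for generating functions.

Later work led to a second proof. B\'ona \cite{surprising} obtained
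equalities between the numbers $t_n(q)$ by swapping subtrees in binary trees
with marked vertices. Rudolph \cite{rudolph} showed that $t_n(q)$ depends on
$q$ only through a partition of $k$, its spine structure. Aisbett
\cite{aisbett} proved that merging parts of this partition increases
$t_n(q)$, strictly if $n>k$, and this implies (\ref{main}). Her proof combines
Rudolph's theorem with a double induction that compares convolution sums and
uses an injection in one of its cases. There is also a short induction in
Section 9 of Janson's preprint \cite{janson}, which compares two patterns
separately for each position of the entry $n$. However, (\ref{main}) does not
hold position by position: if $n=2$ and the entry 2 is last, there is one
copy of 12 and none of 21.

In this paper, we prove both halves of (\ref{main}) with one injection,
defined by one rule. We need no recurrence for $t_n(q)$, no generating
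function, and none of the results above. The idea of swapping parts of a
marked structure comes from \cite{surprising}, and the maps in
\cite{surprising} and \cite{aisbett} are the closest relatives of ours. What
we add is a choice of the two parts that works wherever the copy lies, and
that links every 132-avoiding pattern to both monotone patterns.

\section{Preliminaries}
We consider words made of square and round brackets. A word is {\em balanced}
if it is correctly bracketed in the usual sense, that is, if it is empty or
has the form $[U]V$ or $(U)V$ with $U$ and $V$ balanced. This form is unique,
and the brackets of a balanced word fall into matching {\em pairs}. A
{\em string} is a possibly empty sequence of consecutive brackets. Inserting
or deleting a balanced string has no effect on whether a word is balanced.
The {\em skeleton} of a word is what remains when its round brackets are
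erased.

We recall the classical encoding of 132-avoiding permutations by brackets.
Up to symmetry, it goes back to Section 2.2.1 of \cite{knuth}; see
\cite{albert} for its use in the study of pattern containment. As is well
known, a permutation $p=LnR$ of length $n$ avoids 132 if and only if $L$ and
$R$ avoid 132 and each entry of $L$ exceeds each entry of $R$. Encode the
empty permutation by the empty word, and set
\[w(LnR)=[\,w(L)\,]\,w(R),\]
where $L$ and $R$ are regarded as patterns. By induction, $w$ is a bijection
from the 132-avoiding permutations of length $n$ to the balanced words made
of $n$ square pairs. In particular,
\[w(12\cdots k)=[\,[\cdots[\,]\cdots]\,] \qquad \mbox{and} \qquad
w(k\cdots 21)=[\,]\,[\,]\cdots[\,].\]

\begin{proposition} \label{words}
If $q$ avoids 132, then $t_n(q)$ is the number of balanced words with $n$
pairs whose skeleton is $w(q)$.
\end{proposition}

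\begin{proof}
Label the displayed pair of $[\,w(L)\,]\,w(R)$ by $n$, and label the other
pairs recursively by the entries of $L$ and $R$. By induction, the labels of
the left brackets of $w(p)$ decrease, and the labels of the right brackets
spell $p$.

Record a subsequence $s$ of $p$ by keeping the pairs of its entries square
and making all other pairs round. Each balanced word with $n$ pairs arises in
this way from exactly one choice of $p$ and $s$. Its skeleton is balanced, so
it is $w(q)$ for a unique $q$. The left labels of the skeleton still
decrease, so they have the same relative order as those of $w(q)$. Therefore
the same holds for the right labels, which says that $s$ is a copy of $q$.
\end{proof}

\begin{example} \label{encoding}
The labeled word of $453612$ is
\[ [_6\;[_5\;[_4\;]_4\;]_5\;[_3\;]_3\;]_6\;[_2\;[_1\;]_1\;]_2. \]
The copy $436$ is recorded as $[\,(\,[\,]\,)\,[\,]\,]\,(\,(\,)\,)$, whose
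skeleton is $[\,[\,]\,[\,]\,]=w(213)$.
\end{example}

\section{Exchanging Two Strings}
We compare two patterns when the word of the second is obtained from that of
the first by emptying a pair and moving its contents toward the end.

\begin{definition}
For 132-avoiding patterns $q$ and $q'$ of length $k$, we write $q\to q'$ if
\[w(q)=X\,[\,A\,]\,Y\,Z \qquad \mbox{and} \qquad w(q')=X\,[\,]\,Y\,A\,Z,\]
where $A$ is balanced and non-empty, $Y$ is empty or ends in a right bracket,
and $Z$ contains no left bracket.
\end{definition}

The two words first differ just after $X\,[$, where $w(q)$ has a left bracket
and $w(q')$ has a right bracket. So all arrows point the same way in the
lexicographic order of the words. As there are finitely many patterns of
length $k$, we cannot follow arrows forever, either forward or backward.

\begin{lemma} \label{exchange}
If $q\to q'$, then $t_n(q)\leq t_n(q')$ for all $n$, and the inequality is
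strict if $n>k$.
\end{lemma}

\begin{proof}
Let $W$ be a balanced word with $n$ pairs and skeleton $w(q)$. Write
\[W=P\,[\,M\,]\,Q\,N\,S \qquad \mbox{and set} \qquad
f(W)=P\,[\,N\,]\,Q\,M\,S,\]
where, with $|X|$ and $|Y|$ denoting the numbers of brackets in $X$ and $Y$,
\begin{enumerate}
\item the displayed pair is opened by square bracket number $|X|+1$,
\item $Q$ is the shortest string starting just after this pair that contains
$|Y|$ square brackets, and
\item $N$ is the longest balanced string starting just after $Q$.
\end{enumerate}
The skeletons of $P$, $M$, $Q$ and $NS$ are $X$, $A$, $Y$ and $Z$. Since $N$
is balanced and $Z$ has no left bracket, $N$ has no square bracket at all.
Hence $f(W)$ has skeleton $w(q')$. It is balanced and has $n$ pairs, because
we only exchanged two balanced strings.

Now apply the same rule to $f(W)$. Steps (1) and (2) find $P$, $[\,N\,]$ and
$Q$. Step (3) finds $M$, for if $MS'$ were balanced for a non-empty prefix
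$S'$ of $S$, then $NS'$ would be balanced too, contrary to the choice of $N$.
So a second exchange restores $W$. Thus $f$ is injective, and
$t_n(q)\leq t_n(q')$ by Proposition \ref{words}.

Finally, let $n>k$. In every word $f(W)$, square bracket number $|X|+|Y|+2$
is immediately followed by the non-empty balanced string $M$, hence by a left
bracket. In $w(q')$, the bracket with that number closes a pair, by the
condition on $Y$. Enclose this pair in $n-k$ nested round pairs. The
resulting word has $n$ pairs and skeleton $w(q')$, but it is not in the image
of $f$.
\end{proof}

\begin{example}
We have $213\to 321$, with $A=[\,]\,[\,]$ and with $X$, $Y$, $Z$ empty. For
the word of Example \ref{encoding}, the exchange is
\[ [\,\underbrace{(\,[\,]\,)\,[\,]}_{M}\,]\,\underbrace{(\,(\,)\,)}_{N}
\quad\longmapsto\quad
[\,\underbrace{(\,(\,)\,)}_{N}\,]\,\underbrace{(\,[\,]\,)\,[\,]}_{M}. \]
It takes the copy $436$ in $453612$ to the copy $621$ in $456231$.
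\end{example}

\section{Why the Increasing Pattern is the Rarest}

\begin{theorem} \label{minimal}
Let $q\neq 12\cdots k$ be a 132-avoiding pattern of length $k$. Then
$t_n(12\cdots k)\leq t_n(q)$ for all $n$, and the inequality is strict if
$n>k$.
\end{theorem}

\begin{proof}
Write $w(q)=UAZ$, where $A=[\cdots[\,]\cdots]$ consists of the last maximal
run of left brackets and the right brackets that match them. Then $Z$ has no
left bracket, and $U$ is non-empty since $q$ is not increasing. As $U$ starts
with a left bracket and ends with a right bracket, we can write
$U=X\,[\,]\,Y$. The pattern with word $X\,[\,A\,]\,Y\,Z$ then has an arrow to
$q$.

So if we follow arrows backward from $q$, we can only stop at $12\cdots k$.
Apply Lemma \ref{exchange} to each of these arrows.
\end{proof}

\section{Why the Decreasing Pattern is the Most Frequent}

\begin{theorem} \label{maximal}
Let $q\neq k\cdots 21$ be any pattern of length $k$. Then
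$t_n(q)\leq t_n(k\cdots 21)$ for all $n$, and the inequality is strict if
$n>k$.
\end{theorem}

\begin{proof}
We may assume that $q$ avoids 132, since otherwise $t_n(q)=0$, while
$t_n(k\cdots 21)>0$ for $n\geq k$. As $q$ is not decreasing, some pair of
$w(q)$ encloses a non-empty balanced string $A$, say $w(q)=X\,[\,A\,]\,Y$.
Taking $Z$ empty, we get an arrow from $q$ to the pattern with word
$X\,[\,]\,Y\,A$.

So if we follow arrows forward from $q$, we can only stop at $k\cdots 21$,
and Lemma \ref{exchange} again finishes the proof.
\end{proof}

This proves (\ref{main}). The condition $n>k$ for strictness cannot be
relaxed, since every 132-avoiding pattern $q$ of length $k$ has $t_k(q)=1$,
and $t_n(q)=0$ for $n<k$.

\section{Further Directions}
Let $D_k(x)=\sum_n t_n(k\cdots 21)x^n$. The log-convexity lemma of
\cite{absence} says that $D_{a-1}(x)D_{b+1}(x)-D_a(x)D_b(x)$ has non-negative
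coefficients for $2\leq a\leq b$, and B\'ona asked for a combinatorial proof
of it. Our argument neither uses nor reproves that lemma, but it suggests a
more specific form of his question.

\begin{question}
Can this inequality be proved by exchanging balanced strings between two
words whose skeletons are $w(a\cdots 21)$ and $w(b\cdots 21)$?
\end{question}

\end{document}
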